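\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{myprop}{Proposition}
\newtheorem{mylemma}{Lemma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The DoF Region of the MIMO X Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-transmitter, two-receiver Multiple-Input-Multiple-Output (MIMO) X channel in i.i.d.\ Rayleigh fading with delayed Channel State Information at the Transmitters (CSIT). We determine its four-dimensional Degrees-of-Freedom (DoF) region for every antenna configuration, with no restriction on the codes. The region is achieved by a Rate-Splitting (RS) scheme that 1) divides each message into common, overheard, aligned and zero-forced parts, and 2) multicasts the first two parts by a space-time transmission. For the converse, we use aligned image sets to show that every code has an RS structure when viewed from a receiver whose current channel is unknown to the transmitters. The result also corrects the formulas stated earlier for linear codes. With $M$ antennas per transmitter, $N$ per receiver and $3N/2<M<2N$, the sum DoF is $N(6N-M)/(5N-M)$, strictly below the stated value $6MN/(4M+N)$.
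\end{abstract}

\section{Introduction}
In the X channel, each of two transmitters has a message for each of two receivers. It is the setting in which interference alignment was developed under perfect CSIT \cite{MMK,JS}. In fast fading, however, feedback may arrive only after the channel has changed. Such delayed CSIT still increases the DoF \cite{MAT}, and the resulting DoF regions of the two-receiver MIMO Broadcast Channel (BC) and Interference Channel (IC) were found in \cite{VVBC,VVIC}. The region of the MIMO X channel, which contains both as sub-channels, has remained open.

Achievable schemes were given in \cite{MJS,GMK} for single antennas and in \cite{GAK} for symmetric arrays. The converses that capture the loss caused by distributed transmitters assume linear encoding. Lashgari, Avestimehr and Suh \cite{LAS} treated single antennas. Kao and Avestimehr \cite{KA} extended their bound to MIMO, and stated the linear sum DoF for all configurations and the linear DoF region for symmetric ones. Buzuverov, Al-Shatri and Klein \cite{BAK} then observed that the scheme of \cite{KA} is not always decodable, and proposed a decodable one. To our knowledge, the DoF region for general arrays has not been determined even for linear codes.

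Related to our approach is the work of Hao, Rassouli and Clerckx \cite{HRC} on the MIMO BC and IC with imperfect current CSIT. They superpose a common layer on private layers, and code it across slots with different private loads, so that it only has to be decodable from the aggregate observation of each receiver. Their outer bound uses the aligned image sets of Davoodi and Jafar \cite{DJ}. We bring this tool to the X channel with delayed CSIT, which \cite{HRC} does not consider.

First, we design a space-time RS scheme whose private layers are zero-forced and aligned retrospectively, and we prove that it is decodable. Second, we prove a matching converse for arbitrary codes, by extracting a rate split from the code itself. Third, we evaluate the sum DoF for symmetric arrays and compare the results with \cite{KA}.

Section II gives the model and Section III reviews earlier approaches. Section IV states the results. Sections V and VI prove achievability and the converse, and Section VII concludes.

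\emph{Notations}: The index $i\in\{1,2\}$ denotes a receiver and $k=3-i$ the other receiver. The index $j\in\{1,2\}$ denotes a transmitter and $j'=3-j$ the other transmitter. Logarithms are to base 2, and $(a)^+=\max\{a,0\}$. The floor $\lfloor\cdot\rfloor$ and the norm $\|\cdot\|_\infty$ treat real and imaginary parts as separate coordinates. ``Generic'' means outside a set of measure zero.

\section{System Model}
In the $(M_1,M_2,N_1,N_2)$ X channel, Tx$j$ has $M_j$ antennas and Rx$i$ has $N_i$ antennas. In slot $t$,
\begin{equation}
\by_i(t)=\bH_{i1}(t)\bx_1(t)+\bH_{i2}(t)\bx_2(t)+\mathbf{n}_i(t).
\end{equation}
All channel and noise entries are i.i.d.\ $\mathcal{CN}(0,1)$ across antennas and slots. We write $\bH_i=[\bH_{i1},\bH_{i2}]$, and $\bH(t)$ for the whole channel matrix of slot $t$.

The message $W_{ij}$, of rate $R_{ij}$, goes from Tx$j$ to Rx$i$. The four messages are uniform and independent. The input $\bx_j(t)$ is an arbitrary function of $V_j=(W_{1j},W_{2j})$ and the past channels $\bH^{t-1}$, subject to $\frac1n\sum_{t=1}^n\E\|\bx_j(t)\|^2\le P$. Rx$i$ decodes $W_i=(W_{i1},W_{i2})$ from $(\by_i^n,\bH^n)$. Rates are achievable if the error probability can be made to vanish as $n\to\infty$. The DoF region is the closure of the set of tuples $d_{ij}=\lim_{P\to\infty}R_{ij}(P)/\log P$ obtained from achievable rates.

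\section{Prior Art}
In the BC, the transmitter learns what Rx$k$ has overheard about $W_i$ and multicasts it. This gives Rx$i$ new equations and causes no new interference at Rx$k$ \cite{MAT}. In the X channel, the overheard signal mixes the symbols of two transmitters, and neither can reproduce it. The schemes of \cite{GMK,GAK,KA,BAK} therefore add redundancy, so that Rx$k$ can isolate equations in the symbols of a single transmitter. Only these equations are multicast.

Two difficulties stand between this approach and the DoF region.
\begin{enumerate}
\item[i)] Counting equations does not establish decodability. Symbols that are hidden from Rx$k$ can appear in only a limited number of slots. In these slots they compete for the antennas of Rx$i$, both with each other and with the multicast traffic.
\item[ii)] The converses of \cite{LAS,KA} classify slots by how the rank of the precoded signal grows at the unintended receiver. A general code has no precoders, and may behave differently at different power levels of the same slot.
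\end{enumerate}

\section{Main Contributions and Results}
\subsection{Key ingredients}
\subsubsection{Four-way rate-splitting}
A \emph{split} of a DoF tuple is a collection of nonnegative numbers such that
\begin{equation}\label{eq:split}
d_{ij}=c_{ij}+o_{ij}+a_i+z_{ij}.
\end{equation}
The common part $c_{ij}$ is multicast directly. The part $o_{ij}$ is overheard by Rx$k$ and multicast later. The two parts of size $a_i$ align at Rx$k$, and the part $z_{ij}$ is zero-forced there. A transmitter finds out which combinations of its symbols form the last three parts only when the delayed CSIT arrives.

\subsubsection{Space-time transmission}
As in \cite{HRC}, the common layer is spread over slots with different private loads. Each receiver collects it in whichever dimensions it has free. We combine this with block-Markov transmission and backward decoding, used for delayed CSIT in \cite{Yi}.

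\subsubsection{Rate-splitting as a converse}
In each slot, the input of any code can be cut at a random power level with two properties. The unintended receiver can essentially recover the whole input above that level, and the input below it fills all antennas of that receiver. This resolves ii). Comparing the cut of the joint input with the cuts of the two individual inputs gives the constraints described in i).

\subsection{Main results on the DoF region}
Given a split, define
\begin{equation}\label{eq:dur}
e_{ij}=(M_j-N_k)^+,\qquad \theta_{ij}=\frac{o_{ij}+a_i}{N_k},\qquad \ell_i=\frac{o_{i1}+o_{i2}+a_i}{N_k}.
\end{equation}
Seen from Rx$i$, the traffic of Tx$j$ forms four nested classes. Table \ref{tab:classes} lists the load of each class, the number of dimensions it may use per slot, and the fraction of the slots it may use.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
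\caption{Classes of the traffic of Tx$j$ at Rx$i$.}\label{tab:classes}
\begin{tabular}{|c|l|c|c|c|}
\hline
$\sigma_j$ & Content & Load $D_j$ & Width $u_j$ & Duration $\lambda_j$\\
\hline
0 & nothing & $0$ & $0$ & $0$\\
1 & zero-forced part & $z_{ij}$ & $e_{ij}$ & $\theta_{ij}$\\
2 & zero-forced and aligned parts & $z_{ij}+a_i$ & $M_j$ & $\ell_i$\\
3 & everything that reaches Rx$i$ & $d_{1j}+d_{2j}-z_{kj}$ & $M_j$ & $1$\\
\hline
\end{tabular}
\end{table}

For a pair of classes $(\sigma_1,\sigma_2)$, let $\lambda_{12}$ be the duration of the higher class, except that $\lambda_{12}=\ell_i$ for the pair $(1,1)$. With $m_j=\min\{m,u_j\}$ and $m_{12}=\min\{m,u_1+u_2\}$, put
\begin{equation}\label{eq:Psi}
\Psi_{m,u_1,u_2}(\lambda_1,\lambda_2,\lambda_{12})=(m_{12}-m_2)\lambda_1+(m_{12}-m_1)\lambda_2+(m_1+m_2-m_{12})\lambda_{12}.
\end{equation}
This counts the dimensions that $m$ antennas observe from two signals of widths $u_1,u_2$, whose supports have sizes $\lambda_1,\lambda_2$ and a union of size $\lambda_{12}$. All three coefficients are nonnegative.

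\begin{myprop}\label{prop:main}
For every $(M_1,M_2,N_1,N_2)$, a tuple lies in the DoF region of the MIMO X channel with delayed CSIT if and only if it has a split \eqref{eq:split} such that, for $i=1,2$,
\begin{align}
o_{ij}+a_i&\le M_j\ell_i, && j=1,2,\label{eq:fill}\\
D_1+D_2-a_k\mathbf{1}\{\sigma_1=\sigma_2=3\}&\le\Psi_{N_i,u_1,u_2}(\lambda_1,\lambda_2,\lambda_{12}), && \sigma_1,\sigma_2\in\{0,1,2,3\}.\label{eq:cut}
\end{align}
Linear precoding achieves the whole region.
\end{myprop}

We refer to \eqref{eq:cut} as constraint $[\sigma_1,\sigma_2]$. In particular, constraint $[3,3]$ reads
\begin{equation}\label{eq:33}
d_{i1}+d_{i2}+c_{k1}+c_{k2}+N_i\ell_k\le\min\{N_i,M_1+M_2\}.
\end{equation}
All conditions are linear, so every weighted sum DoF is the value of a linear program in 14 variables. The symmetric sum DoF is evaluated in Appendix D.

\begin{myprop}\label{prop:sym}
If $M_1=M_2=M$ and $N_1=N_2=N$, the sum DoF is
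\begin{equation}\label{eq:sym}
d_\Sigma=\begin{cases}
2M, & M\le N/2,\\
4MN/(2M+N), & N/2\le M\le 3N/4,\\
6N/5, & 3N/4\le M\le N,\\
6MN/(4M+N), & N\le M\le 3N/2,\\
N(6N-M)/(5N-M), & 3N/2\le M\le 2N,\\
4N/3, & M\ge 2N.
\end{cases}
\end{equation}
\end{myprop}

\subsection{Discussion on earlier bounds}
Apart from its fifth line, \eqref{eq:sym} agrees with \cite[Theorem 1]{KA}, and the converse now covers arbitrary codes. This includes the single-antenna value conjectured in \cite{LAS}. For $3N/2<M<2N$, that theorem states $6MN/(4M+N)$, which is not achievable. For example, the $(5,5,3,3)$ channel has sum DoF $39/10<90/23$. The missing constraint is $[1,1]$. Since \cite{GAK,KA,BAK} give sum-DoF schemes, we claim no priority for the achievability of the values in \eqref{eq:sym}.

The constraints involving class 3 matter even where the sum DoF is unaffected. For $(3,3,4,4)$, the tuple $d_{11}=d_{21}=3/2$, $d_{12}=d_{22}=3/4$ lies in the region of \cite[Theorem 2]{KA}. Here every $z_{ij}$ vanishes, constraint $[3,2]$ gives $a_i\le\ell_i$, and \eqref{eq:fill} gives $o_{i2}\ge\ell_i$. Hence $a_i\le d_{i2}/2=3/8$, whereas $[3,3]$ requires $a_i\ge1/2$. The tuple is therefore not achievable. Both corrections concern only the achievability claims of \cite{KA}; its outer bounds are not contradicted.

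\section{Achievability Proof}
\subsection{RS scheme: a $(5,5,3,3)$ example}
A block has 20 slots, of which 7 carry new symbols for Rx1 and another 7 carry new symbols for Rx2. In the phase for Rx1, Tx1 and Tx2 send combinations of 20 and 19 symbols, respectively. Both send fresh combinations in the first slot. In the next three slots Tx2 only recombines what it has contributed to the signal at Rx2, and in the last three slots Tx1 does so.

Each transmitter thus occupies 12 of the 21 dimensions at Rx2, and 3 dimensions are shared. Rx2 can isolate 9 equations from each transmitter. These 18 equations, and the 18 from the other phase, are multicast over the whole next block. Once they are known, Rx1 has 21 unknowns of its own, 3 aligned interference dimensions, and 36 multicast symbols from the previous block. They fill its 60 observations, and the sum DoF is $78/20$. Decodability is proved below.

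\subsection{RS scheme: Unified Framework}
We use Rado's theorem \cite{Rado,Lovasz} in the following form. If $\mathbf{v}_1,\dots,\mathbf{v}_r$ are chosen generically in subspaces $\mathcal{E}_1,\dots,\mathcal{E}_r$, then the nullity of $[\mathbf{v}_1,\dots,\mathbf{v}_r]$ is
\begin{equation}\label{eq:rado}
\max_{J\subseteq\{1,\dots,r\}}\Big(|J|-\dim\sum_{l\in J}\mathcal{E}_l\Big).
\end{equation}

Label the nodes so that $M_1\ge M_2$ and $N_1\le N_2$. The admissible splits form a rational polytope, so by time sharing it suffices to treat a rational split. Choose a block length $T$ that clears the denominators of $c_{ij}$, $z_{ij}$, $o_{ij}/N_k$ and $a_i/N_k$. In this section and in Appendix A, all loads and durations are multiplied by $T$. Since $d_{11}+d_{12}\ge N_2\ell_1\ge N_1\ell_1$, inequality \eqref{eq:33} for $i=1$ gives $\ell_1+\ell_2\le T$. We can therefore reserve disjoint phases of $\ell_1$ and $\ell_2$ slots in each block.

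\subsubsection{Private layers}
Consider a nonempty phase $i$. We drop the index $i$ from the split and from \eqref{eq:dur}, and write $N=N_k$. Divide the phase into consecutive parts $\cT_0,\cT_1,\cT_2$ of $a/N$, $o_1/N$ and $o_2/N$ slots. Call Tx$j$ \emph{large} if $M_j>N$, and \emph{small} otherwise. By \eqref{eq:cut} we have $z_j\le e_j\theta_j$, so $z_j=0$ for a small transmitter.

Tx$j$ holds a vector $\bs_j$ of $o_j+a+z_j$ symbols and sends $\bX_j(t)\bs_j$. The precoder $\bX_j(t)$ is a free parameter, with one exception. If Tx$j$ is large and $t\in\cT_{j'}$, then
\begin{equation}\label{eq:repeat}
\bX_j(t)=\mathbf{B}_j(t)\,\big[\bH_{kj}(\tau)\bX_j(\tau)\big]_{\tau\in\cT_0\cup\dots\cup\cT_{j'-1}},
\end{equation}
where the brackets denote vertical stacking and $\mathbf{B}_j(t)$ is free. This rule uses only delayed CSIT. Let $\bG_j$ stack $\bH_{kj}(t)\bX_j(t)$ over the phase, and define
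\[
\mathcal{I}=\range\bG_1\cap\range\bG_2,\qquad \cK_j=\{\bs_j:\bG_j\bs_j\in\mathcal{I}\},\qquad p_j=M_j-(N-M_{j'})^+.
\]
From \eqref{eq:fill} and $z_j\le e_j\theta_j$ we get $o_j+a+z_j\le M_j\ell$ and $o_j\ge(N-M_{j'})^+\ell$. Hence
\begin{equation}\label{eq:p}
a+z_j\le p_j\ell.
\end{equation}

\begin{mylemma}\label{lem:phase}
For generic free parameters and channels, $\dim\mathcal{I}=a$ and $\dim\cK_j=a+z_j$. Moreover, for any integers $r(t)\ge0$ and generic $\bF(t)\in\mathbb{C}^{r(t)\times M_j}$, the map $\bs_j\mapsto[\bF(t)\bX_j(t)\bs_j]_t$ restricted to $\cK_j$ has nullity at most
\begin{equation}\label{eq:null}
\max\Big\{0,\ z_j-\sum_{t\in\cT_0\cup\cT_j}\min\{r(t),e_j\},\ a+z_j-\sum_t\min\{r(t),p_j\}\Big\}.
\end{equation}
\end{mylemma}
\begin{proof}See Appendix A.\end{proof}

We claim that Rx$i$ observes $\cK_1\oplus\cK_2$ injectively, almost surely. Consider a flow problem in which Tx$j$ must route $z_j$ units to the slots of $\cT_0\cup\cT_j$, at most $e_j$ per slot, and $a$ further units to any slots of the phase. A slot accepts at most $p_j$ units from Tx$j$, and at most $N_i$ units in total. By the max-flow min-cut theorem, an integer routing exists if the constraints $[\sigma_1,\sigma_2]$ with $\sigma_1,\sigma_2\le2$ hold when class 2 has width $p_j$ instead of $M_j$.

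This replacement changes a constraint only if $\sigma_j=2$ and $M_{j'}<N$ for some $j$. Then $e_{j'}=z_{j'}=0$, so the new right side is $\min\{N_i,p_j\}\ell$ if $\sigma_{j'}\le1$, and $\min\{N_i,p_1+p_2\}\ell$ if $\sigma_{j'}=2$. The original constraint bounds the load by $N_i\ell$, and \eqref{eq:p} gives the other bound. Thus the routing exists.

Let $r_j(t)$ be the flow from Tx$j$ into slot $t$. For these numbers \eqref{eq:null} vanishes, so Lemma \ref{lem:phase} provides matrices $\bF_j(t)$ that are injective on $\cK_j$. Since $r_1(t)+r_2(t)\le N_i$, the matrix $\mathrm{diag}(\bF_1(t),\bF_2(t))$, padded with zero rows, is a possible value of $\bH_i(t)$. The precoders and the spaces $\cK_j$ do not depend on $\bH_i$. Injectivity for this one value therefore implies injectivity for generic $\bH_i$, which proves the claim.

\subsubsection{Common layer}
We restore the index $i$. At the end of a block, Tx$j$ computes the coordinates of $\bs_{ij}$ in an orthonormal basis of $\cK_{ij}^\perp$, for $i=1,2$. There are $o_{ij}$ of them. Together with $c_{1j}+c_{2j}$ new symbols they form a vector $\bw_j$ of length $C_j=\sum_i(c_{ij}+o_{ij})$. In all $T$ slots of the next block, Tx$j$ superposes $\mathbf{U}_j(t)\bw_j$ on its private signal, with generic $\mathbf{U}_j(t)$. After $b$ blocks, one final block carries only the common layer.

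\subsubsection{Backward decoding}
Ignore the noise for the moment. Suppose Rx$i$ has decoded $\bw_1,\bw_2$ of the next block. It subtracts the known components of all four private vectors of the current block, which leaves each vector in its space $\cK$. The remaining private signals lie in
\[
\mathcal{Z}=(\text{image of }\cK_{i1}\oplus\cK_{i2})\oplus\mathcal{I}_k,\qquad \dim\mathcal{Z}=2a_i+z_{i1}+z_{i2}+a_k.
\]
The sum is direct because the two phases are disjoint.

Let $\cR_j=\bigoplus_{t=1}^T\range\bH_{ij}(t)$. The common layer of Tx$j$ contributes $C_j$ generic vectors of $\cR_j$. By \eqref{eq:rado}, applied modulo $\mathcal{Z}$, both common vectors are decodable if
\begin{equation}\label{eq:need}
\dim(\mathcal{Z}+\cR_j)\ge\dim\mathcal{Z}+C_j\quad(j=1,2),\qquad \dim(\cR_1+\cR_2)\ge\dim\mathcal{Z}+C_1+C_2.
\end{equation}
The last condition is constraint $[3,3]$.

For the first two, note that $\cR_j$ contains $\mathcal{I}_k$ and the image of $\cK_{ij}$. Modulo $\cR_j$, Rx$i$ observes Tx$j'$ through $r=(N_i-M_j)^+$ independent Gaussian rows per slot. Let $\delta$ be the nullity of this observation on $\cK_{ij'}$. Then $\dim(\mathcal{Z}+\cR_j)=T\min\{N_i,M_j\}+a_i+z_{ij'}-\delta$, so the condition becomes
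\[
d_{1j}+d_{2j}-z_{kj}+\delta\le T\min\{N_i,M_j\}.
\]
Bound $\delta$ by \eqref{eq:null}. Its three terms are covered by the constraints with $\sigma_j=3$ and $\sigma_{j'}=0,1,2$, whose right sides equal $T\min\{N_i,M_j\}+\min\{r,u_{j'}\}\lambda_{j'}$. The only exception is the third term when $r>p_{j'}$, and that term is nonpositive by \eqref{eq:p}.

Hence \eqref{eq:need} holds. Rx$i$ recovers $\bw_1,\bw_2$, then $\bs_{i1},\bs_{i2}$, and moves to the preceding block. The induction starts at the final block, which has no private signal.

Finally, fix free parameters for which all these rank conditions hold almost surely. The precoders have finite second moments, so Gaussian symbols with power proportional to $P$ meet the power constraint. Code each message across independent repetitions of the $b+1$ blocks. After projecting out the interference, Rx$i$ sees a multiple-access channel whose matrix has full column rank almost surely. By Fatou's lemma, each symbol carries one DoF. This achieves $b/(b+1)$ times the desired tuple, and we let $b\to\infty$. \hfill$\blacksquare$

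\section{Converse Proof}
Fix a sequence of reliable codes. All entropies in this section are conditioned on $\bH^n$. We write $f\lesssim g$ if $f\le g+n\,O(\log\log P)+n\epsilon_n$, where the implied constant depends only on the antenna numbers and $\epsilon_n\to0$ for fixed $P$. We write $f\approx g$ if this holds in both directions. Let $B=\lceil\frac12\log P\rceil$ and $Q_s(\bx)=\lfloor\bx/2^s\rfloor$. Thus $Q_s(\bx)$ is the part of $\bx$ above power level $s$.

\textbf{Step 1: Discretization and two lemmas.}
Put $\bar\bx_j=\lfloor\bx_j\rfloor$, $\bar\bx=(\bar\bx_1,\bar\bx_2)$, $\bar\by_i=\lfloor\bH_i\bar\bx\rfloor$ and $\bar\by_{ij}=\lfloor\bH_{ij}\bar\bx_j\rfloor$. The difference $\by_i-\bar\by_i$ has bounded second moment. Hence $I(W_i;\by_i^n|\bar\by_i^n)\le h(\by_i^n-\bar\by_i^n)-h(\mathbf{n}_i^n)=O(n)$, and Fano's inequality gives
\begin{equation}\label{eq:fano}
H(W_i|\bar\by_i^n)\lesssim0.
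\end{equation}
We use two more elementary facts. By the power constraint and the maximum-entropy bound, $\sum_tH(Q_B(\bar\bx(t)))=O(n)$. Given $V_{j'}$, the sequences $\bar\by_i^n$ and $\bar\by_{ij}^n$ determine each other up to $O(n)$ bits of rounding.

\begin{mylemma}[Counting]\label{lem:count}
Let $\bx=(\bx_1,\bx_2)$ be a random Gaussian-integer vector. Let $\bA$ have $m$ rows and be the identity or a submatrix of $\bH(t)$. Suppose that, given the channels, $\Omega$ determines for $j=1,2$ an integer $s_j\in[0,B]$, the vector $Q_{s_j}(\bx_j)$, and $\lfloor\bA_j\bx_j\rfloor$, where $\bA_j$ is a possibly empty submatrix of $\bH(t)$. With $u_j=\dim\ker\bA_j$,
\[
H(\lfloor\bA\bx\rfloor\mid\Omega)\le2\,\E\,\Psi_{m,u_1,u_2}(s_1,s_2,\max\{s_1,s_2\})+O(1).
\]
If $\bx_j$ is absent or known, one may take $u_j=s_j=0$.
\end{mylemma}

\begin{mylemma}[Every code is rate-split]\label{lem:layer}
Let $(\bx,\by)$ be $(\bar\bx,\bar\by_k)$ or $(\bar\bx_j,\bar\by_{kj})$, and let $U$ be a set of messages. There are integers $s(t)\in[0,B]$, functions of $(U,\bx^t,\bH^{t-1})$, such that the top layers $L(t)=(s(t),Q_{s(t)}(\bx(t)))$ satisfy
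\begin{align}
H(L^n|\by^n,U)&\lesssim0,\label{eq:L1}\\
\sum_tH(\by(t)|\by^{t-1},L^t,U)&\gtrsim2N_k\sum_t\E s(t).\label{eq:L2}
\end{align}
\end{mylemma}
\begin{proof}See Appendices B and C.\end{proof}

\textbf{Step 2: The split carried by the code.}
With $\Lambda=2nB$, define
\[
\Lambda\gamma_{ij}=I(W_{ij};\bar\by_k^n|W_k),\qquad \Lambda a_i=I(W_{i1};W_{i2}|\bar\by_k^n,W_k),\qquad \Lambda z_{ij}=H(W_{ij}|\bar\by_{kj}^n,W_{kj}).
\]
Since $V_1$ and $V_2$ are independent, $H(W_{ij}|\bar\by_k^n,W_k,W_{ij'})\approx\Lambda z_{ij}$. The chain rule then gives
\begin{align}
H(W_{ij}|\bar\by_k^n,W_k)&\approx\Lambda(a_i+z_{ij}), & H(W_i|\bar\by_k^n,W_k)&\approx\Lambda(a_i+z_{i1}+z_{i2}),\label{eq:id1}\\
H(\bar\by_{kj}^n|W_{kj})&\approx\Lambda(\gamma_{ij}+a_i), & H(\bar\by_k^n|W_k)&\approx\Lambda(\gamma_{i1}+\gamma_{i2}+a_i),\label{eq:id2}
\end{align}
and $H(W_{ij})\approx\Lambda(\gamma_{ij}+a_i+z_{ij})$.

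Fix $i$ and write $N=N_k$. Apply Lemma \ref{lem:layer} to $(\bar\bx,\bar\by_k)$ with $U=W_k$, obtaining $s_0(t)$ and $L_0(t)$. Apply it also to $(\bar\bx_j,\bar\by_{kj})$ with $U=W_{kj}$, obtaining $s_j(t)$ and $L_j(t)$ for $j=1,2$. Put
\[
\ell^*=\frac1{nB}\sum_t\E s_0(t),\qquad \theta_j^*=\frac1{nB}\sum_t\E\min\{s_0(t),s_j(t)\}.
\]
All normalized quantities are bounded. We let $n\to\infty$ and then $P\to\infty$ along subsequences on which they converge for both values of $i$, and keep the same names for the limits. Then $d_{ij}=\gamma_{ij}+a_i+z_{ij}$, and we claim that
\begin{align}
N\ell^*\le\gamma_{i1}+\gamma_{i2}+a_i,\qquad N\theta_j^*&\le\gamma_{ij}+a_i,\label{eq:F1}\\
(N-M_{j'})\ell^*&\le\gamma_{ij},\label{eq:F2}\\
a_i+z_{i1}+z_{i2}&\le(M_1+M_2-N)^+\ell^*.\label{eq:F3}
\end{align}
The inequalities \eqref{eq:F1} follow from \eqref{eq:L2} and \eqref{eq:id2}. For \eqref{eq:F2}, \eqref{eq:L1} and the chain rule give
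\[
I(W_{ij};\bar\by_k^n|W_k)\gtrsim\sum_tI(W_{ij};\bar\by_k(t)|\bar\by_k^{t-1},L_0^t,W_k)\gtrsim2(N-M_{j'})\sum_t\E s_0(t).
\]
The last step uses \eqref{eq:L2} and Lemma \ref{lem:count}, since $\bar\bx_j$ is known given $(W_{ij},W_k)$. For \eqref{eq:F3}, \eqref{eq:fano} and \eqref{eq:L1} give $H(W_i|\bar\by_k^n,W_k)\lesssim H(\bar\bx^n|\bar\by_k^n,L_0^n)$. Now use \eqref{eq:id1}, and Lemma \ref{lem:count} with the single block $\bar\bx(t)$, $\bA=\mathbf{I}$ and $\bA_1=\bH_k(t)$.

\textbf{Step 3: The constraints at Rx$i$.}
Let $S=s_0^n$, so that $H(S)\le n\log(B+1)\lesssim0$. Let $L_{0j}(t)=(s_0(t),Q_{s_0(t)}(\bar\bx_j(t)))$. For each class, define side information $\Omega_j$ about Tx$j$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$\sigma_j$ & $\Omega_j$ & $\bar\bx_j(t)$ is known above level & $H(W_{ij}|\Omega_j)\gtrsim$\\
\hline
0 & $V_j$ & $0$ & $0$\\
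1 & $(W_{kj},L_{0j}^n,L_j^n,\bar\by_{kj}^n)$ & $\min\{s_0(t),s_j(t)\}$ & $\Lambda z_{ij}$\\
2 & $(W_{kj},L_{0j}^n)$ & $s_0(t)$ & $\Lambda(a_i+z_{ij})$\\
3 & $(Q_B(\bar\bx_j(t)))_{t\le n}$ & $B$ & $H(W_{ij})$\\
\hline
\end{tabular}
\end{center}
We verify the last column. In class 1, \eqref{eq:L1} shows that $\Omega_j$ has negligible entropy given $(W_{kj},V_{j'},\bar\by_{kj}^n)$, and the entropy of $W_{ij}$ given this triple is $\Lambda z_{ij}$. In class 2, $\Omega_j$ has negligible entropy given $(W_k,\bar\by_k^n)$, and \eqref{eq:id1} applies. In class 3, $H(\Omega_j)=O(n)$.

Each $\Omega_j$ is a function of $(V_j,S)$ and the channels. Hence $I(W_{ij};V_{j'}|\Omega_j,S)\le I(V_j;V_{j'}|S)\le H(S)$, and
\[
H(W_i|\Omega_1,\Omega_2)\ge\sum_jH(W_{ij}|\Omega_j,S,V_{j'})\gtrsim\sum_jH(W_{ij}|\Omega_j).
\]
Combining this with \eqref{eq:fano},
\begin{equation}\label{eq:low}
H(\bar\by_i^n|\Omega_1,\Omega_2)\gtrsim\sum_jH(W_{ij}|\Omega_j)+H(\bar\by_i^n|W_i,\Omega_1,\Omega_2).
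\end{equation}
The last term is nonnegative. If only Tx$j$ is in class 3, it is
\[
\gtrsim H(\bar\by_i^n|W_{ij},V_{j'})\approx H(\bar\by_{ij}^n|W_{ij})=H(W_{kj})-\Lambda z_{kj}.
\]
If both are in class 3, it is $\gtrsim H(\bar\by_i^n|W_i)\approx H(W_k)-\Lambda(a_k+z_{k1}+z_{k2})$. In every case, the normalized right side of \eqref{eq:low} is in the limit at least the left side of \eqref{eq:cut}.

We bound the left side of \eqref{eq:low} slot by slot with Lemma \ref{lem:count}. Take $\bA=\bH_i(t)$, the levels in the table, and $\bA_j=\bH_{kj}(t)$ in class 1. The widths are those of Table \ref{tab:classes}. The levels increase with the class, and for the pair $(1,1)$ their maximum is at most $s_0(t)$. Therefore \eqref{eq:cut} holds with $(\theta_1^*,\theta_2^*,\ell^*)$ in place of $(\theta_{i1},\theta_{i2},\ell_i)$.

\textbf{Step 4: Completing the split.}
It remains to write $\gamma_{ij}=c_{ij}+o_{ij}$. This choice does not affect any load, so it can be made separately for each $i$.

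If $M_1+M_2\le N$, then $a_i=z_{i1}=z_{i2}=0$ by \eqref{eq:F3}, and we take $o_{ij}=0$. Classes 1 and 2 then reduce to class 0, and all conditions hold by Step 3.

Otherwise, let $\ell$ be the largest number with $N\ell\le\gamma_{i1}+\gamma_{i2}+a_i$ and $(N-M_{j'})\ell\le\gamma_{ij}$ for both $j$. By \eqref{eq:F1} and \eqref{eq:F2}, $\ell\ge\ell^*$. If the first inequality is tight, take $o_{ij}=\gamma_{ij}$ for both $j$. If it is not, then $\gamma_{ij}=(N-M_{j'})\ell$ for some $j$ with $M_{j'}<N$, and we take
\[
o_{ij}=\gamma_{ij},\qquad o_{ij'}=M_{j'}\ell-a_i\le\gamma_{ij'}.
\]
Here $o_{ij'}\ge0$, because Step 3 with $\sigma_j=0$ and $\sigma_{j'}=2$ gives $a_i\le M_{j'}\ell^*$. Also $o_{ij'}\ge(N-M_j)\ell$ by \eqref{eq:F3}.

In both cases $\ell_i=\ell\ge\ell^*$, and $o_{i1}\ge(N-M_2)\ell$, $o_{i2}\ge(N-M_1)\ell$, which is \eqref{eq:fill}. Every transmitter with $e_{ij}>0$ has $o_{ij}=\gamma_{ij}$, so $\theta_{ij}\ge\theta_j^*$ by \eqref{eq:F1}. If $e_{ij}=0$, then $\theta_{ij}$ has coefficient zero in \eqref{eq:cut}. Since $\Psi$ is nondecreasing in the durations, Step 3 implies \eqref{eq:cut}. The set described by Proposition \ref{prop:main} is closed, so the converse is complete. \hfill$\blacksquare$

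\section{Conclusion}
We have determined the DoF region of the MIMO X channel with delayed CSIT for all antenna numbers. Space-time rate-splitting with linear precoding achieves it, and nonlinear codes cannot enlarge it. The constraints missing from earlier formulas have a common cause: a symbol can be hidden from a receiver only where the transmission fills all antennas of that receiver. A natural next question is how the region grows when the transmitters also have the imperfect current CSIT of \cite{HRC}.

\section*{Appendices}
\subsection*{A. Proof of Lemma \ref{lem:phase}}
We always have $\rank[\bG_1,\bG_2]\le N\ell$ and $\rank\bG_j\le o_j+a$. Indeed, a small transmitter has only $o_j+a$ symbols. For a large one, the rows on $\cT_{j'}$ are combinations of the other $o_j+a$ rows. Equality in these three bounds gives $\dim\mathcal{I}=a$ and $\dim\cK_j=a+z_j$.

Let $\bX_j$ be the stacked precoder, and let $\bF$ and $\bH_{kj}$ denote block-diagonal matrices over the phase. The nullity in the lemma equals
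\[
o_j+a+z_j+\rank\bG_{j'}-\rank\begin{bmatrix}\bG_j&\bG_{j'}\\ \bF\bX_j&\mathbf{0}\end{bmatrix}.
\]
All entries are polynomials in the free parameters, the channels and $\bF$, so each rank is generically maximal. It therefore suffices to find \emph{one} point at which the three equalities and the bound \eqref{eq:null} hold. At that point the free parameters may depend on all channels.

Fix generic channels and $\bF$. Adding the two inequalities \eqref{eq:fill} shows that $M_1+M_2\ge N$. In each slot, the ranges of $\bH_{k1}(t)$ and $\bH_{k2}(t)$ thus span $\mathbb{C}^N$, and they meet in dimension $\mu=\nu_1+\nu_2-N$, where $\nu_j=\min\{M_j,N\}$.

Consider the linear space of all pairs $\bX_j=[\bV_j^o,\bV_j^a,\bV_j^z]$, with blocks of $o_j$, $a$ and $z_j$ columns, such that
\begin{itemize}
\item $\bH_{kj}\bV_j^z=\mathbf{0}$, and $\bV_j^z$ vanishes on $\cT_{j'}$;
\item $\bH_{k1}\bV_1^a=\bH_{k2}\bV_2^a$, a matrix that we call $\mathbf{J}$;
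\item if Tx2 is large, $\bV_2^o$ vanishes on $\cT_0\cup\cT_1$.
\end{itemize}
For a generic member, the following square matrices are invertible:
\begin{enumerate}
\item[(a)] $[\bH_{k1}\bV_1^o,\bH_{k2}\bV_2^o,\mathbf{J}]$;
\item[(b)] if Tx1 is large, $[\bH_{k1}\bV_1^o,\mathbf{J}]$ restricted to $\cT_0\cup\cT_1$;
\item[(c)] if Tx2 is large, $\mathbf{J}$ restricted to $\cT_0$.
\end{enumerate}
If Tx2 is large, so is Tx1. We can then choose $\mathbf{J}$, $\bH_{k1}\bV_1^o$ and $\bH_{k2}\bV_2^o$ to be the identity on $\cT_0$, $\cT_1$ and $\cT_2$, respectively, and zero elsewhere. This gives (a)--(c).

If Tx2 is small, we use \eqref{eq:rado}. Property (a) requires $o_j+a\le\nu_j\ell$ and $a\le\mu\ell$. The former follows from \eqref{eq:dur} and \eqref{eq:fill}, and adding it over $j$ gives the latter. Property (b) requires $a\le M_2|\cT_0\cup\cT_1|$. This follows from $a+N|\cT_2|\le M_2\ell$ and $M_2\le N$.

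By (b) and (c), the precoder of a large Tx$j$ on $\cT_{j'}$ has the form \eqref{eq:repeat} for suitable $\mathbf{B}_j(t)$. A generic member is therefore a valid value of the free parameters. By (a), the three rank equalities hold, and $\cK_j$ consists of the vectors whose first $o_j$ entries vanish.

On $\cK_j$ the map is $\bF[\bV_j^a,\bV_j^z]$. The columns of $\bV_j^a$ are generic in $\{\bx:\bH_{kj}\bx\in\range\bH_{kj'}\}$, which has dimension $e_j+\mu=p_j$ in every slot. The columns of $\bV_j^z$ are generic in a subspace of it, which has dimension $e_j$ in each slot of $\cT_0\cup\cT_j$ and is zero elsewhere. Formula \eqref{eq:rado} now gives \eqref{eq:null}. \hfill$\blacksquare$

\subsection*{B. Proof of Lemma \ref{lem:count}}
Fix $\Omega$ and the channels. Two candidates for $\bx_j$ differ by a vector $\boldsymbol\delta$ with $\|\boldsymbol\delta\|=O(2^{s_j})$ and $\|\bA_j\boldsymbol\delta\|=O(1)$. Split $\boldsymbol\delta$ along $\ker\bA_j$ and its orthogonal complement. It follows that two candidates for $\lfloor\bA\bx\rfloor$ differ by $\mathbf{v}_0+\mathbf{v}_1+\mathbf{v}_2$, where $\|\mathbf{v}_0\|\le\rho$, $\|\mathbf{v}_j\|\le\rho2^{s_j}$, and $\mathbf{v}_j$ lies in a fixed subspace $\mathcal{E}_j$ of dimension at most $u_j$. The factor $\rho\ge1$ is polynomial in $\|\bA\|$ and the inverses of the least nonzero singular values of $\bA_1,\bA_2$. For Gaussian matrices, $\E\log\rho=O(1)$.

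Suppose $s_1\ge s_2$; the other case is symmetric. Take an orthonormal basis adapted to $\mathcal{E}_1\subseteq\mathcal{E}_1+\mathcal{E}_2\subseteq\mathbb{C}^m$. The unit cubes at the candidates lie in a product of discs, whose radii are $O(\rho2^{s_1})$, $O(\rho2^{s_2})$ and $O(\rho)$ on the three groups of coordinates. Comparing volumes, the logarithm of the number of candidates is at most
\[
2m_1(s_1-s_2)+2m_{12}s_2+O(1+\log\rho).
\]
The first two terms equal $2\Psi_{m,u_1,u_2}(s_1,s_2,s_1)$. Taking expectations proves the lemma. \hfill$\blacksquare$

\subsection*{C. Proof of Lemma \ref{lem:layer}}
We estimate the aligned image set as in \cite{DJ}, but weight it by the input distribution and keep track of the dominant scale. This follows the energy method for projections \cite{Kaufman} and the dimension profiles of \cite{FH}. The resulting level replaces the slot classification of \cite{LAS}.

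\emph{One slot.} Let $X$ be a random Gaussian-integer vector with $m$ entries. Let $\bG$ be an independent $N\times m$ matrix with i.i.d.\ $\mathcal{CN}(0,1)$ entries, where $N=N_k$, and let $Y=\lfloor\bG X\rfloor$. Put
\[
\pi_s(x)=\Pr\{Q_s(X)=Q_s(x)\},\qquad \pi_s^+(x)=\Pr\{\|Q_s(X)-Q_s(x)\|_\infty\le1\}.
\]
Let $s(x)$ be the least $s\in\{0,\dots,B\}$ that maximizes $\pi_s^+(x)4^{-Ns}$, and let $L=(s(X),Q_{s(X)}(X))$.

If $x'\ne x$ and $Q_B(x')=Q_B(x)$, then $2^{s-1}\le\|x-x'\|_\infty<2^s$ for some $s\in\{1,\dots,B\}$. The points $x'$ with a given $s$ have total probability at most $\pi_s^+(x)$. For each of them,
\[
\Pr\{\lfloor\bG x'\rfloor=\lfloor\bG x\rfloor\}\le\big(2/\|x-x'\|^2\big)^N\le8^N4^{-Ns}.
\]
The point $x'=x$ is covered by $s=0$. Averaged over $\bG$, the set of inputs that share the value of $(Y,Q_B(X))$ with $x$ thus has probability at most $8^N(B+1)\pi^+_{s(x)}(x)4^{-Ns(x)}$. By Jensen's inequality,
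\[
H(Y,Q_B(X)|\bG)\ge-\E\log\pi^+_{s(X)}(X)+2N\E s(X)-\log(B+1)-3N.
\]

A cube has $9^m$ neighbours, itself included, so $\E[\pi_s^+(X)/\pi_s(X)]\le9^m$ for each fixed $s$. Summing over $s$ and using Jensen's inequality again,
\[
\E\log\big(\pi^+_{s(X)}(X)/\pi_{s(X)}(X)\big)\le\log\big(9^m(B+1)\big).
\]
Moreover, $(s,q)\mapsto\Pr\{Q_s(X)=q\}/(B+1)$ is a probability distribution, so $H(L)\le-\E\log\pi_{s(X)}(X)+\log(B+1)$. Together these give
\begin{equation}\label{eq:one}
H(Y|\bG)\ge H(L)+2N\E s(X)-H(Q_B(X))-3\log(B+1)-O(1).
\end{equation}

\emph{All slots.} Define $s(t)$ recursively, by applying this construction to the conditional law of $\bx(t)$ given $\mathcal{F}_t=(U,\bH^{t-1},\by^{t-1},L^{t-1})$. Because the CSIT is delayed, $\bH(t)$ is independent of $(\mathcal{F}_t,\bx(t))$. Hence \eqref{eq:one} gives
\[
H(\by(t)|\mathcal{F}_t,\bH(t))\ge H(L(t)|\mathcal{F}_t,\bH(t))+2N\E s(t)-\varepsilon_t,
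\]
with $\sum_t\varepsilon_t=n\,O(\log\log P)$. Expanding the joint entropy of $\by(t)$ and $L(t)$ in both orders, this is equivalent to
\[
H(\by(t)|L(t),\mathcal{F}_t,\bH(t))\ge H(L(t)|\by(t),\mathcal{F}_t,\bH(t))+2N\E s(t)-\varepsilon_t.
\]
Future channels are independent of all these variables and may be added to the conditioning. Dropping the entropy on the right and summing over $t$ gives \eqref{eq:L2}. By Lemma \ref{lem:count}, the left side is at most $2N\E s(t)+O(1)$. The entropy on the right is therefore at most $\varepsilon_t+O(1)$, and the chain rule gives \eqref{eq:L1}. \hfill$\blacksquare$

\subsection*{D. Proof of Proposition \ref{prop:sym}}
\emph{Upper bound.} Let $g_i=a_i+z_{i1}+z_{i2}$. We first show that $g_i\le\eta N\ell_i$ for a constant $\eta$.

If $M\le N$, then $z_{ij}=0$. Adding the inequalities \eqref{eq:fill} gives $a_i\le(2M-N)\ell_i$, and $[2,2]$ gives $2a_i\le N\ell_i$. So we may take $\eta=\min\{(2M/N-1)^+,1/2\}$.

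If $M>N$, put $m=\min\{N,M-N\}$ and $m'=\min\{N,2M-2N\}$. Constraints $[2,2]$ and $[1,1]$ read
\begin{equation}\label{eq:two}
g_i\le N\ell_i-a_i,\qquad g_i\le m\ell_i+(N+m'-m)a_i/N.
\end{equation}
The first bound decreases in $a_i$ and the second increases. They cross at $a_i=(1-\eta)N\ell_i$, where $\eta=1-(N-m)/(2N+m'-m)$.

In both cases $d_{i1}+d_{i2}=c_{i1}+c_{i2}+N\ell_i+g_i\le(1+\eta)(c_{i1}+c_{i2}+N\ell_i)$. Adding \eqref{eq:33} over $i$ gives
\[
d_\Sigma\le2\min\{N,2M\}\,\frac{1+\eta}{2+\eta},
\]
which is the right side of \eqref{eq:sym}.

\emph{Attainment.} For $M\le N/2$, take $c_{ij}=M/2$ and all other parts zero. For $M>N/2$, take a split that is symmetric in $i$ and $j$, with $c_{ij}=0$, $\ell_i=\ell=1/(2+\eta)$ and $g_i=\eta N\ell$. Then $[3,3]$ is tight.

If $M>N$, take $a_i$ at the crossing point of \eqref{eq:two}. Constraints $[1,0]$ and $[0,1]$ follow from $[1,1]$, because $m'\le2m$. The constraints whose higher class is 2 follow from $[2,2]$, and those whose higher class is 3 follow from $[3,3]$.

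If $N/2<M\le N$, then $a_i=\eta N\ell$ and class 1 reduces to class 0. We have $M\ge(1+\eta)N/2$, $\eta\le1/2$ and $\ell\le1/2$. These give \eqref{eq:fill} and the constraints $[2,0]$, $[2,2]$ and $[3,0]$. Finally, $[3,2]$ is equivalent to $2\eta N\le(1+\eta)M$, which holds because $(1+\eta)^2\ge4\eta$. The remaining constraints follow by symmetry. \hfill$\blacksquare$

\end{document}
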